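# A short proof that eigenvectors of sparse random graphs are Gaussian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgade, Huang and Yau proved that the bulk eigenvectors of Erdős–Rényi and random regular graphs of polynomial degree are asymptotically jointly normal. We give a short proof at full strength, with an explicit rate. The only result we quote about the graphs is the earlier theorem that their eigenvectors are delocalized. We use no Dyson Brownian motion, moment flow, isotropic local law or perturbation theory of eigenvectors.

## 1. Introduction

Fix $\delta\in(0,1)$. Let $A$ be the adjacency matrix of one of the following graphs on $N$ vertices:

* **(ER)** the Erdős–Rényi graph $G(N,p/N)$, with $N^\delta\le p\le N/2$;
* **(Reg)** the uniform simple $p$-regular graph, with $N^\delta\le p\le N^{2/3-\delta}$.

Let $\lambda_1\le\dots\le\lambda_N$ be its eigenvalues, let $u_1,\dots,u_N$ be orthonormal eigenvectors, and put $x_i=\sqrt N u_i$. We write $\mathbf 1$ for the all-ones vector, $g,g_1,g_2,\dots$ for independent standard normal variables, and $\gamma,\gamma_1,\gamma_2,\dots$ for independent standard Gaussian vectors in $\mathbb R^N$.

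**Theorem 1** (Bourgade–Huang–Yau [BHY, Theorem 1.1]). *Fix $\kappa>0$ and a polynomial $P$ in $n$ variables. For large $N$, every unit vector $q\perp\mathbf 1$ and all distinct $i_1,\dots,i_n\in[\kappa N,(1-\kappa)N]$,*
$$\Big|\mathbb E P\big((q\cdot x_{i_1})^2,\dots,(q\cdot x_{i_n})^2\big)-\mathbb E P(g_1^2,\dots,g_n^2)\Big|\le CN^{-\delta/50}.$$

In [BHY] the exponent is an unspecified positive function of $\delta$.

Until the last step of the paper we use the *symmetric eigenbasis*, obtained by choosing a uniformly random orthonormal basis in each eigenspace. In (Reg) we set $x_N=\mathbf 1$ and do this inside $\mathbf 1^\perp$. The law of $(x_1,\dots,x_N)$ is then invariant under permutations of the vertices.

**Theorem 2.** *Fix $k\ge1$ and use the symmetric eigenbasis. Indices may repeat.*

*(a) With probability $1-O(N^{-\delta/50})$, simultaneously for all $i_1,\dots,i_k<N$,*
$$\frac1N\sum_{a=1}^N x_{i_1}(a)\cdots x_{i_k}(a)=\mathbb E[g_{i_1}\cdots g_{i_k}]+O(N^{-\delta/50}).$$

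*(b) For all $i_1,\dots,i_k<N$ and all unit vectors $q_1,\dots,q_k\perp\mathbf 1$,*
$$\mathbb E\prod_{l=1}^k (q_l\cdot x_{i_l})=\mathbb E\prod_{l=1}^k(q_l\cdot\gamma_{i_l})+O(N^{-\delta/50}).$$

Part (b) contains Theorem 1 for the symmetric eigenbasis. It also allows several directions and indices outside the bulk. Section 6 shows that Theorem 1 does not depend on how eigenvectors of multiple eigenvalues are chosen.

### Previous work

The proof in [BHY] establishes an isotropic local law along Dyson Brownian motion, using the rigidity estimates of [LY]. It then analyses the eigenvector moment flow of [BY] by finite speed of propagation and a maximum principle. Finally it removes the Gaussian component, using the level repulsion and comparison results of [HLY, BHKY].

The later bulk results for growing degree that I know of also use the moment flow. Marcinek and Yau [MY] extend it to several directions. He, Huang and C. Wang [HHW1] treat general sparse matrices in the bulk by invoking the dynamical theorem of [BHY], and give a separate direct argument at the edge. For generalized Wigner matrices, Benigni and Lopatto [BL] avoid the moment flow, but retain Dyson Brownian motion, rigidity, the isotropic law and Green function comparison.

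For fixed degree, Backhausz and Szegedy [BS] proved by entropy methods that almost eigenvectors have Gaussian limits, with no rate and with possible loss of variance. He, Huang and X. Wang [HHW2] recently added a polynomial rate for fourth moments of bulk eigenvectors, and deduced qualitative joint normality at nearby energies. These results do not give Theorem 1.

### What is new

The new contribution is the proof. An individual eigenvector is very sensitive to the matrix entries, so we never follow one. We ask instead whether *there exists a bounded almost eigenvector whose entries do not look Gaussian*. This question is stable under changes of the entries. There are three steps.

1. For the Gaussian orthogonal ensemble (GOE) the answer is no, because almost eigenvectors lie near uniformly random subspaces of dimension $o(N)$.
2. The answer is detected by a log-partition function with controlled derivatives. A third-order Taylor expansion transfers it to the graph, which gives Theorem 2(a).
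3. Permutation symmetry turns moments of entries into moments of projections, which gives Theorem 2(b).

The individual tools have precedents. The focus on almost eigenvectors comes from [BS]. Step 1 follows Milman's proof of Dvoretzky's theorem [MS]. Comparison of log-partition functions comes from spin glasses [CH, Ch] and was applied to sparse graphs in [DMS]. The approximation of switchings by a Gaussian generator is an idea of [BHKY]; we prove the version we need. Step 3 is the moment method for permutation statistics [WW], and exchangeability was used for isotropic bounds in [BKY].

## 2. Notation and quoted results

Products and functions of vectors are taken coordinatewise. Put
$$\langle x\rangle=\frac1N\sum_a x(a),\qquad \|x\|=\langle x^2\rangle^{1/2},\qquad J=\mathbf 1\mathbf 1^\top,\qquad \Pi=I-J/N,\qquad t=N^{-\delta/42}.$$
Thus $\langle x_ix_j\rangle=\delta_{ij}$, whereas the directions $q$ satisfy $q\cdot q=1$. For matrices, $\|\cdot\|$ is the operator norm. Constants may depend on the fixed parameters, and $N$ is large.

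**Fact A (delocalization).** *There is $L=N^{o(1)}$, with $L\ge\log N$, such that the following event $\Omega$ has probability $1-O(N^{-m})$ for every fixed $m$. Every eigenvector $x$ of $A$ satisfies $\|x\|_\infty\le L\|x\|$, and $|\langle x_i\rangle|\le Lp^{-1/2}$ for all $i<N$.*

For (Reg) this is [BKY, Corollary 1.2], and $\langle x_i\rangle=0$. For (ER) it is [EKYY, Theorem 2.16 and Remark 2.4]; see also [HHW1, Section 2], where a zero diagonal is allowed. That theorem gives $\|x_N-\mathbf 1\|\le Lp^{-1/2}$ up to sign, and the bound on $\langle x_i\rangle$ follows by orthogonality. Both [BKY] and [EKYY] are also inputs to [BHY].

We write $Y\lesssim Y'$ or $Y=\tilde O(Y')$ if $|Y|\le CL^CY'$. Any $\tilde O(t)$ quantity is $O(N^{-\delta/50})$.

Let $W=(Z+Z^\top)/\sqrt{2N}$ be a GOE matrix, where $Z$ has independent standard normal entries.

**Fact B (GOE).** *We have $\mathbb E\|W\|=O(1)$. With probability $1-O(1/N)$, $\|W\|\le3$ and every interval of length $2t^2$ contains at most $t^2N$ eigenvalues of $W$.*

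The count is Wigner's semicircle law, whose density is at most $1/\pi$, on the coarse scale $t^2\ge N^{-1/21}$. See [EYY] for much stronger statements.

We also use Cauchy interlacing and two classical inequalities.

* **Lévy** [MS]. If $z$ is uniform on the unit sphere of a $d$-dimensional Euclidean space and $\Psi$ is 1-Lipschitz, then $\mathbb P(|\Psi(z)-\mathbb E\Psi(z)|>u)\le2e^{-cdu^2}$.
* **Erdős–Littlewood–Offord** [E]. A sum of $r$ nonzero real numbers with independent uniform signs takes any given value with probability at most $r^{-1/2}$.

## 3. Almost eigenvectors of the GOE

A *trial* is a tuple $s=(y_1,\dots,y_k;\mu_1,\dots,\mu_k)$ of vectors and real numbers with
$$y_j\perp\mathbf 1,\qquad \|y_j\|\le1,\qquad \|y_j\|_\infty\le2L,\qquad |\mu_j|\le N .$$
Its *defect* is $|\langle y_1\cdots y_k\rangle-\mathbb E[Y_1\cdots Y_k]|$, where $(Y_j)$ is a centred Gaussian vector with covariances $\langle y_jy_l\rangle$. Its *residual* for a symmetric matrix $M$ is
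$$R_s(M)=\sum_{j=1}^k\big\langle\rho(\Pi My_j-\mu_jy_j)\big\rangle,\qquad \rho(u)=\frac{u^2}{1+u^2}.$$
We use $\rho$ in place of $u^2$ because its derivatives are bounded. Note that $\frac12\min(u^2,1)\le\rho(u)\le u^2$.

**Lemma 3.** *There is a deterministic $\tau\lesssim t$ such that, with probability $1-O(1/N)$, every trial with $R_s(W)\le2t^6$ has defect at most $\tau$.*

*Proof.* Put
$$h(u)=\big(\max(-2kL,\min(u,2kL))\big)^k,\qquad \Psi(y)=\langle h(y)\rangle-\mathbb E\,h(\|y\|g).$$
The function $\Psi$ is $\tilde O(1)$-Lipschitz for $\|\cdot\|$. If $y=\pm y_1\pm\dots\pm y_k$ comes from a trial, then $h(y)=y^k$ and $\|y\|\le k$. Since $L\ge\log N$,
$$\Psi(y)=\langle y^k\rangle-\mathbb E(\|y\|g)^k+O(1/N).$$
By the polarization identity
$$w_1\cdots w_k=\frac1{2^kk!}\sum_{\epsilon\in\{\pm1\}^k}\epsilon_1\cdots\epsilon_k\Big(\sum_j\epsilon_jw_j\Big)^k,$$
it suffices to show that $\Psi(y)\lesssim t$ for these $y$ whenever $R_s(W)\le2t^6$.

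*Step 1: a small family of uniformly distributed vectors.* For a set $T$ of at most $4t^6N$ coordinates, let $V_T$ be the space of vectors that vanish on $T$ and are orthogonal to $\mathbf 1$. Its codimension is at most $t^2N$. Let $Q$ be the orthogonal projection onto $V_T$, and let $W_T$ be $QWQ$ acting on $V_T$.

The law of $W_T$ is orthogonally invariant. Hence its eigenvectors $v_{T,i}$, ordered by eigenvalue, normalized by $\|v_{T,i}\|=1$ and given independent random signs, form a uniformly random orthonormal basis of $V_T$.

For each index set $\mathcal I$ of size at most $2kt^2N$, fix a $t$-net of the Euclidean ball of radius $k$ in $\mathbb R^{\mathcal I}$, with at most $(3k/t)^{|\mathcal I|}$ points. Let $\mathcal Z$ be the family of vectors
$$z=\sum_{i\in \mathcal I}\zeta_iv_{T,i},$$
over all $T$, $\mathcal I$ and net points $\zeta$. It has at most $\exp(Ct^2N\log N)$ members.

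Each $z\in\mathcal Z$ is uniform on a sphere in $V_T$ of deterministic radius $\ell\le k$. It therefore has the law of $\ell Q\gamma/\|Q\gamma\|$. We have
$$\mathbb E\Big\|\frac{Q\gamma}{\|Q\gamma\|}-\gamma\Big\|\le\mathbb E\big|1-\|\gamma\|\big|+2\,\mathbb E\|\gamma-Q\gamma\|\le3t,$$
and $\mathbb E\langle h(\ell\gamma)\rangle=\mathbb Eh(\ell g)$. So $\mathbb E\Psi(z)\lesssim t$. Apply Lévy's inequality with $u=t\log N$ and take a union bound. With probability $1-O(1/N)$,
$$\Psi(z)\lesssim t\quad\text{for all }z\in\mathcal Z. \tag{1}$$

*Step 2: every $y$ is close to this family.* Assume (1) and the event in Fact B, and let $R_s(W)\le2t^6$. Put $r_j=\Pi Wy_j-\mu_jy_j$, and let $T$ be the set of coordinates where some $|r_j|$ exceeds 1. Then
$$|T|\le4t^6N,\qquad \|Qr_j\|\le\|r_j1_{T^c}\|\le2t^3 .$$
The vector $y_j-Qy_j$ equals $y_j$ on $T$, and equals the constant $-|T^c|^{-1}\sum_{a\in T}y_j(a)$ off $T$. Since $\|y_j\|_\infty\le2L$, we get $\|y_j-Qy_j\|\lesssim t^3$. As $Q\Pi=Q$,
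$$\|(W_T-\mu_j)Qy_j\|=\|Qr_j-QW(y_j-Qy_j)\|\lesssim t^3 .$$

Let $y_j'$ be the projection of $Qy_j$ onto the eigenvectors of $W_T$ with eigenvalues within $t^2$ of $\mu_j$. The last display gives $\|y_j-y_j'\|\lesssim t$. By Fact B and interlacing, there are at most $2t^2N$ such eigenvectors.

Thus $\pm y_1'\pm\dots\pm y_k'$ has norm at most $k$ and is a combination of at most $2kt^2N$ of the $v_{T,i}$. It is therefore within $t$ of some $z\in\mathcal Z$. Hence $\|y-z\|\lesssim t$, and (1) gives $\Psi(y)\lesssim t$. ∎

## 4. Comparing the graph with the GOE

Define a centred matrix $X$ and an independent Gaussian matrix $G$ by
$$\text{(ER)}\quad X=\frac{A-\frac pN(J-I)}{\sqrt{p(1-p/N)}},\quad G=W;\qquad\qquad\text{(Reg)}\quad X=\frac{A-\frac pNJ}{\sqrt p},\quad G=\Pi W\Pi .$$
Call a function of a symmetric matrix *$K$-smooth* if it is $C^3$ and all its partial derivatives of orders 1, 2 and 3 in the entries $(M_{ab})_{a\le b}$ are bounded by $K$.

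**Lemma 4.** *If $F$ is $K$-smooth, then $|\mathbb EF(X)-\mathbb EF(G)|\le CKN^{1-\delta/2}$.*

*Proof.* Write $\Delta\phi(M)=\mathbb E_G\,D^2\phi(M)[G,G]$. It suffices to prove that every 1-smooth $\phi$ satisfies
$$\mathbb E\big[D\phi(X)[X]-\Delta\phi(X)\big]=O(N^{1-\delta/2}). \tag{2}$$
Indeed, for $0<\theta<1$ the function $\phi_\theta(M)=\mathbb E_GF(\theta M+\sqrt{1-\theta^2}\,G)$ is $\theta K$-smooth. Gaussian integration by parts gives
$$\frac{d}{d\theta}\mathbb E\phi_\theta(X)=\frac1\theta\,\mathbb E\big[D\phi_\theta(X)[X]-\Delta\phi_\theta(X)\big].$$
By (2) this is $O(KN^{1-\delta/2})$, and we integrate over $\theta$.

*Proof of (2) for (ER).* The entries $X_{ab}$ with $a<b$ are independent and centred, have variance $1/N$, and are $O(p^{-1/2})$. Taylor expansion in $X_{ab}$ gives
$$\mathbb E[X_{ab}\,\partial_{ab}\phi(X)]=\frac1N\mathbb E\,\partial_{ab}^2\phi(X)+O(N^{-1}p^{-1/2}).$$
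Sum over $a<b$. The diagonal of $X$ is zero, and that of $G$ contributes $O(1)$ to $\Delta\phi$. The total error is $O(Np^{-1/2})$.

*Proof of (2) for (Reg).* Given $A$, mark two independent uniform oriented edges $(a,b)$ and $(c,d)$. Every graph has $Np$ oriented edges, so the marked graph is uniformly distributed. The *switching* replaces the marked edges by $(a,c)$ and $(b,d)$. With $e_a$ denoting the coordinate vectors, it adds to $A$ the matrix
$$\xi=\xi_{abcd}=(e_a-e_d)(e_c-e_b)^\top+(e_c-e_b)(e_a-e_d)^\top .$$

Call the switching *allowed* if $a,b,c,d$ are distinct and $ac,bd$ are not edges. Given $A$, endpoints of different marked edges are independent uniform vertices, so it is allowed with probability $1-O(p/N)$.

Switching is an involution of the set of marked graphs on which it is allowed. Hence $\phi(X+\xi/\sqrt p)-\phi(X)$ has mean zero on that set. Off that set it is $O(p^{-1/2})$. Taylor expansion gives
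$$\frac1{\sqrt p}\,\mathbb E\,D\phi(X)[\xi]+\frac1{2p}\,\mathbb E\,D^2\phi(X)[\xi,\xi]=O\big(p^{-3/2}+p^{1/2}/N\big). \tag{3}$$

Given $A$, the matrices $e_ae_c^\top$ and $e_de_b^\top$ have mean $J/N^2$, while $e_ae_b^\top$ and $e_de_c^\top$ have mean $A/(Np)$. Therefore
$$\mathbb E[\xi\mid A]=\frac{4J}{N^2}-\frac{4A}{Np}=-\frac{4}{N\sqrt p}X. \tag{4}$$

For the second term of (3), mark two more independent uniform oriented edges $(a',b')$ and $(c',d')$. Switch $(a,b)$ with $(a',b')$, and simultaneously $(c,d)$ with $(c',d')$. This is again an involution on an event of probability $1-O(p/N)$, namely that the eight vertices are distinct and the four new edges are absent. It changes $O(1)$ entries of $X$ by $p^{-1/2}$, and it replaces $(a,b,c,d)$ by $(a,a',c,c')$. So, with $\xi'=\xi_{aa'cc'}$,
$$\mathbb E\,D^2\phi(X)[\xi,\xi]=\mathbb E\,D^2\phi(X)[\xi',\xi']+O\big(p^{-1/2}+p/N\big). \tag{5}$$

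Now $a,a',c,c'$ are independent uniform vertices, independent of $A$. The vectors $e_a-e_{c'}$ and $e_c-e_{a'}$ are independent and centred, each with covariance $\frac2N\Pi$. Thus $\xi'$ has the same second moments as $\frac2N\Pi(Z+Z^\top)\Pi=\sqrt{8/N}\,G$. The main term in (5) is therefore $\frac8N\mathbb E\Delta\phi(X)$.

Insert (4) and (5) into (3) and multiply by $Np/4$. The left side of (2) is then $O(Np^{-1/2}+p^{3/2})$. This is $O(N^{1-\delta/2})$, because $N^\delta\le p\le N^{2/3-\delta}$. ∎

## 5. Proof of Theorem 2

### Part (a)

Call a trial *bad* if its defect exceeds $\tau$. This notion does not involve any matrix. We first show that
$$\mathbb P\big(\text{some bad trial has }R_s(X)\le t^7\big)\lesssim t. \tag{6}$$

Partition $\mathbb R^{k(N+1)}$ into cubes of side $N^{-3}$, and choose one bad trial from each cube that contains one. The resulting deterministic set $S$ satisfies $\log(1+|S|)\le CN\log N$. Define
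$$F(M)=\log\Big(1+\sum_{s\in S}\exp\big[t^{-7}N\big(2t^6-R_s(M)\big)\big]\Big)\ge0.$$

*$F$ is smooth.* The derivative of $\Pi My_j$ in one entry of $M$ is a fixed vector whose entries have absolute sum at most $8L$. Since $\rho',\rho'',\rho'''$ are bounded, $NR_s$ is $\tilde O(1)$-smooth. So each exponent in $F$ is $\tilde O(t^{-7})$-smooth. A derivative of $F$ of order at most three is a sum of $O(1)$ weighted averages of products of at most three derivatives of exponents. Hence $F$ is $K$-smooth with $K\lesssim t^{-21}=N^{\delta/2}$.

*$F$ is small for the GOE.* We have $F(G)=F(W)$, since $R_s(M)$ depends only on $\Pi M\Pi$. On the event of Lemma 3 all exponents are negative, and they never exceed $2N/t$. Thus $\mathbb EF(G)\le CN\log N$. By Lemma 4,
$$\mathbb EF(X)\lesssim N.$$

*A bad trial makes $F$ large.* Suppose a bad trial has $R_s(X)\le t^7$. Since $\|X\|\le N$, its representative in $S$ has residual at most $t^7+O(N^{-2})\le t^6$. Then $F(X)\ge N/t$. Markov's inequality now proves (6).

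It remains to apply (6) to eigenvectors. In both models $\Pi Xx_i=\nu_i\Pi x_i$ for a number $\nu_i$ with $|\nu_i|\le N$, because $\Pi J=0$. Since $\Pi x_i=x_i-\langle x_i\rangle\mathbf 1$,
$$\Pi X\,\Pi x_i-\nu_i\,\Pi x_i=-\langle x_i\rangle\,\Pi X\mathbf 1 .$$
Also $\mathbb E\|X\mathbf 1\|^2\le1$, so $\|X\mathbf 1\|^2\le1/t$ with probability at least $1-t$.

On this event and $\Omega$, every tuple $s=(\Pi x_{i_1},\dots,\Pi x_{i_k};\nu_{i_1},\dots,\nu_{i_k})$ with $i_1,\dots,i_k<N$ is a trial, and
$$R_s(X)\le \frac{kL^2}{pt}\le t^7 .$$
By (6), with probability $1-\tilde O(t)$ all these trials have defect at most $\tau$. Finally, $\|x_i-\Pi x_i\|_\infty\le Lp^{-1/2}\le t$, and Gaussian moments are polynomials in the covariances. Hence, with probability $1-\tilde O(t)$,
$$\langle x_{i_1}\cdots x_{i_k}\rangle=\mathbb E[g_{i_1}\cdots g_{i_k}]+\tilde O(t)\quad\text{for all }i_1,\dots,i_k<N. \tag{7}$$
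This proves (a).

### Part (b)

Let $\pi$ be an independent uniform permutation of the vertices. By symmetry we may replace each $x_i$ by $x_i\circ\pi$.

For a partition $\mathcal P$ of $\{1,\dots,k\}$, let $c_{\mathcal P}$ be the sum of $\prod_lq_l(a_l)$ over the tuples $(a_1,\dots,a_k)$ whose pattern of equalities is exactly $\mathcal P$. By inclusion–exclusion, $c_{\mathcal P}$ is a fixed linear combination of products of sums $\sum_a\prod_{l\in B}q_l(a)$, with $B\subset\{1,\dots,k\}$ nonempty. Such a sum vanishes if $|B|=1$, since $q_l\perp\mathbf 1$. Otherwise it is at most 1 in absolute value, by Cauchy–Schwarz. So $c_{\mathcal P}=O(1)$.

Sampling at most $k$ vertices with or without replacement differs by $O(1/N)$ in total variation. Expanding the product therefore gives, on $\Omega$,
$$\mathbb E_\pi\prod_l q_l\cdot(x_{i_l}\circ\pi)=\sum_{\mathcal P}c_{\mathcal P}\prod_{B\in\mathcal P}\Big\langle\prod_{l\in B}x_{i_l}\Big\rangle+\tilde O(1/N).$$
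The same expansion for Gaussian vectors is exact:
$$\mathbb E\prod_l q_l\cdot\gamma_{i_l}=\sum_{\mathcal P}c_{\mathcal P}\prod_{B\in\mathcal P}\mathbb E\prod_{l\in B}g_{i_l}.$$

By (7), applied to all orders up to $k$, the two expressions differ by $\tilde O(t)$ with probability $1-\tilde O(t)$. They differ by $\tilde O(1)$ everywhere on $\Omega$, and by $O(N^{k/2})$ always. Since $\mathbb P(\Omega^c)=O(N^{-m})$ for every $m$, taking expectations proves (b). ∎

## 6. Arbitrary choices of eigenvectors

Theorem 1 is now proved for the symmetric eigenbasis. To cover every other choice, we show that a given eigenvalue is rarely multiple. This is known from the level repulsion estimates of [HLY, BHKY], but we give a direct proof. It combines the interlacing idea of [TV] with a resampling of two neighbourhoods, as in [Co].

**Lemma 5.** *For each $i\le N-2$, $\ \mathbb P(\lambda_i=\lambda_{i+1})\lesssim p^{-1/4}$.*

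*Proof. Step 1: an unlikely event.* Fix vertices $a\ne b$ and put $w=e_a-e_b$. Let $\sigma(c)=A_{ac}-A_{bc}$ for $c\notin\{a,b\}$, and $\sigma(a)=\sigma(b)=0$. Then $Aw=\sigma-A_{ab}w$.

Condition on $A_{ab}$, on the graph off $\{a,b\}$, and on all sums $A_{ac}+A_{bc}$. This determines the support $U$ of $\sigma$. It also determines the compression of $A$ to $w^\perp$, and hence the eigenspace $E$ of the $i$-th smallest eigenvalue of this compression. The signs $(\sigma(c))_{c\in U}$ are uniform, subject in (Reg) to having sum zero.

Put $r=\lfloor p/(8L^2)\rfloor$. Let $\mathcal E_{ab}$ be the event that $\sigma\perp E$ and some $v\in E$ has at least $r$ positive and $r$ negative entries on $U$. We claim that
$$\mathbb P(\mathcal E_{ab})=O(r^{-1/2}). \tag{8}$$

Under the conditioning, fix such a $v$ if there is one. Form $r$ disjoint pairs $c,c'\in U$ with $v(c)>0>v(c')$. For two different pairs, the product of the four signs has mean $0$ in (ER), and mean $3/((|U|-1)(|U|-3))$ in (Reg). So the sum of the $r$ products $\sigma(c)\sigma(c')$ has second moment $O(r)$. With probability $1-O(1/r)$, at least $r/4$ pairs therefore have $\sigma(c)\ne\sigma(c')$.

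Given which pairs these are, and all other signs, their orientations are independent and uniform. Each contributes $\pm(v(c)-v(c'))$ to $\sigma\cdot v$. The Erdős–Littlewood–Offord inequality gives (8).

*Step 2: neighbourhoods sample well.* Let
$$\Lambda=\frac1N\max_{f,f'\in\{\pm1\}^N}f'\cdot\Big(A-\frac pNJ\Big)f,\qquad\text{so that}\qquad\big\langle|Af-p\langle f\rangle\mathbf 1|\big\rangle\le\Lambda\|f\|_\infty\ \text{ for all }f\in\mathbb R^N.$$
The function $M\mapsto\log\sum_{f,f'\in\{\pm1\}^N}e^{f'\cdot Mf}$ is $O(1)$-smooth, and lies between $\max f'\cdot Mf$ and $N(\|M\|+\log4)$. Lemma 4 and Fact B give $\mathbb E\Lambda=O(\sqrt p)$. Hence $\Lambda\le p^{3/4}$ with probability $1-O(p^{-1/4})$.

Let $U_{ab}=\{c:A_{ac}=1,\ A_{bc}=0\}$, so that $U_{ab}\subset U\cup\{b\}$. Apply the displayed inequality first to $c\mapsto(1-A_{bc})f(c)$ for each $b$, and then to $f$. This gives
$$\frac1{N^2}\sum_{a,b}\Big|\sum_{c\in U_{ab}}f(c)-p\Big(1-\frac pN\Big)\langle f\rangle\Big|\le2\Lambda\|f\|_\infty. \tag{9}$$

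*Step 3: a multiple eigenvalue forces many events $\mathcal E_{ab}$.* Assume $\Omega$, $\Lambda\le p^{3/4}$ and $\lambda_i=\lambda_{i+1}=\lambda$. Write $x=x_i$ and $x'=x_{i+1}$. Since
$$\sum_{a,b}(x(a)-x(b))^2=2N^2(1-\langle x\rangle^2)\ge N^2,$$
at least $N^2/(4L^2)$ ordered pairs have $x(a)\ne x(b)$. Discard those for which the summand in (9) exceeds $p^{7/8}$ for some $f\in\{x,\,x',\,x^2,\,xx',\,x'^2\}$. This removes at most $10L^2p^{-1/8}N^2$ pairs and leaves at least $N^2/(5L^2)$. We check $\mathcal E_{ab}$ for each remaining pair.

By interlacing, $E$ belongs to the eigenvalue $\lambda$. So every $v\in E$ satisfies $(A-\lambda)v=\frac12(\sigma\cdot v)w$. Taking the scalar product with $x$ gives $(\sigma\cdot v)(x(a)-x(b))=0$. Thus $\sigma\perp E$.

Next choose $v=x\cos\theta+x'\sin\theta$ orthogonal to $w$. Then $v\in E$, $\|v\|=1$, $\|v\|_\infty\le L$ and $|\langle v\rangle|\le2Lp^{-1/2}$. Since the pair was not discarded,
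$$\sum_{c\in U_{ab}}v(c)^2\ge p/3,\qquad \sum_{c\in U_{ab}}v(c)=O(p^{7/8}).$$
The first bound gives $\sum_{U_{ab}}|v|\ge p/(3L)$. By the second, the positive and negative parts of $v$ each sum to at least $p/(7L)$ over $U_{ab}$. So each sign occurs at least $p/(7L^2)-1\ge r$ times on $U$, and $\mathcal E_{ab}$ holds.

By (8) and Markov's inequality, the probability that at least $N^2/(5L^2)$ of the events $\mathcal E_{ab}$ occur is $O(L^2r^{-1/2})\lesssim p^{-1/2}$. Adding the probabilities of $\Omega^c$ and of $\Lambda>p^{3/4}$ proves the lemma. ∎

**Proof of Theorem 1.** Let $(\hat x_i)$ be any choice of eigenvectors with $\|\hat x_i\|=1$, and let $(x_i)$ be the symmetric eigenbasis. By Lemma 5, outside an event of probability $\tilde O(p^{-1/4})$ the eigenvalues $\lambda_{i_1},\dots,\lambda_{i_n}$ are simple, so $\hat x_{i_l}=\pm x_{i_l}$ for all $l$.

To control the exceptional event, note that on $\Omega$ every eigenspace has dimension at most $L^2$. Indeed, apply Fact A at the coordinate $a$ to the eigenvector $\sum_{j:\lambda_j=\lambda}x_j(a)x_j$. This gives $\sum_{j:\lambda_j=\lambda}x_j(a)^2\le L^2$, and we average over $a$. Hence, for a bulk index $i$,
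$$(q\cdot\hat x_i)^2\le\sum_{|j-i|\le L^2}(q\cdot x_j)^2+N\,1_{\Omega^c}.$$
By Theorem 2(b), every fixed moment of $q\cdot\hat x_i$ is therefore $\tilde O(1)$.

By Cauchy–Schwarz, replacing $\hat x$ by $x$ changes the expectation in Theorem 1 by $\tilde O(p^{-1/8})=\tilde O(t)$. Applying Theorem 2(b) to each monomial of $P$ completes the proof. ∎
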